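# Rings of resonances: the method of images for nonlinear open systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristadoro, Knight and Degli Esposti computed the dynamical zeta function of a Markov chain with a cylinder hole, and expanded its leading zero for small holes. We extend their exact formula to nonlinear analytic expanding and hyperbolic maps in any dimension, and find the small hole distribution of *all* the zeros. Under a combinatorial condition, which always holds for maps with full branches, a typical hole of length $n$ creates concentric rings of zeros. Their radii are $\exp(h+\alpha_1\chi_1+\dots+\alpha_d\chi_d)$, where $h$ is the entropy, the $\chi_i$ are the moduli of the Lyapunov exponents and the $\alpha_i$ are non-negative integers. Each multi-index $\alpha$ contributes $n+O(1)$ zeros, which equidistribute in angle. For interval maps this holds around every non-periodic point at which the relevant Birkhoff averages converge. As a consequence, the modulus of the second eigenvalue of the open system tends to the larger of its closed value and $e^{-h}$.

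## 1. Introduction

A chaotic system that leaks through a small region of phase space loses its mass exponentially fast. The dependence of the escape rate on the size and position of the leak is a classical subject [1, 2]. This rate comes from the leading eigenvalue of a transfer operator. The other eigenvalues, or resonances, describe how the surviving mass settles to its limiting shape, and all of them are encoded in the zeros of a dynamical zeta function.

Building on the work of Guibas and Odlyzko [3] and Lind [4], Cristadoro, Knight and Degli Esposti [5] found this function exactly for a finite Markov chain with a cylinder hole. They deduced the small hole expansion of its leading zero and suggested an extension to nonlinear systems. Later exact results treat special flows [6], holes of maximal escape rate [7], unions of cylinders [8] and invariants of shifts with one forbidden word [9], all with locally constant weights. For nonlinear systems, perturbation theory gives the asymptotics of the escape rate [10, 11]. It also shows that sufficiently large eigenvalues move little when the hole is opened [12], but it does not reach the rest of the spectrum. Accumulation of zeros on curves is familiar for recursively defined polynomials [13], and clustering on one circle is known for certain matrices attached to $\beta$-maps [14]. We know of no earlier description of the whole spectrum created by a small hole.

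Here we give such a description for analytic maps. We first derive an exact formula, with no Markov approximation, that contains the one in [5]. The derivation is an operator version of the cluster method for cyclic words [15, 16]. We then show that the zeros form rings and count them with bounded error. For typical holes we use periodic approximation of Lyapunov exponents [17], and a comparison of traces with norms that follows the approach of Aoun and Sert to random matrices [18]. For interval maps, an argument based on gap series treats individual points.

## 2. Open transfer operator: the analytic setting

We code the closed dynamics by a finite directed graph which is strongly connected, aperiodic and has more than one edge. A *word* $u=u_1\dots u_m$ is a path of $|u|=m$ edges, from a vertex $u^-$ to a vertex $u^+$. It is *closed* if $u^-=u^+$, and it then defines a periodic point $\bar u$ of the shift $\sigma$ on the space $\Sigma$ of bi-infinite paths.

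Each vertex $\omega$ carries a separable Hilbert space $H_\omega$. Each edge $a$ carries a trace class operator $L_a:H_{a^-}\to H_{a^+}$, extended by zero to $H=\bigoplus H_\omega$. Put $L_u=L_{u_m}\cdots L_{u_1}$ and $L=\sum_aL_a$.

Our standing assumption is a trace formula. There are Hölder continuous maps $g:\Sigma\to\mathbb C\setminus\{0\}$ and $S:\Sigma\to GL_d(\mathbb C)$, with products
$$G_m(x)=g(\sigma^{m-1}x)\cdots g(x),\qquad S_m(x)=S(\sigma^{m-1}x)\cdots S(x),$$
such that $\|S_m\|\le C\theta^m$ for some $\theta<1$, and
$$\operatorname{tr}L_u=\frac{G_m(\bar u)}{\det(1-S_m(\bar u))}\qquad\text{for every closed word $u$ of length $m$.}\tag{1}$$
Three classes of systems satisfy it.

*(a) Markov chains.* Take $d=0$ and $H_\omega=\mathbb C$, and let $L_a$ be the transition probability of $a$. This is the setting of [5].

*(b) Analytic expanding Markov maps.* Take bounded domains $D_\omega\subset\mathbb C^d$, inverse branches $\psi_a$ and weights $g_a$. We require that $\psi_a$ and $g_a$ be holomorphic near $\overline{D_{a^+}}$, that $g_a\det D\psi_a$ have no zeros there, and that $\psi_a(\overline{D_{a^+}})\subset D_{a^-}$. The compositions $\psi_u=\psi_{u_1}\circ\dots\circ\psi_{u_m}$ then contract exponentially. Let $H_\omega$ consist of the square integrable holomorphic functions on $D_\omega$, and set $L_af=g_a\cdot f\circ\psi_a$. We write $L_uf=g_u\cdot f\circ\psi_u$. These operators are trace class and satisfy (1) [19, 20], with
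$$g(x)=g_{x_1}(\pi\sigma x),\qquad S(x)=D\psi_{x_1}(\pi\sigma x)^{\mathsf T},$$
where $\pi x$ is the point with itinerary $x_1x_2\dots$. The Perron–Frobenius operator has $g_a=|\det D\psi_a|$ on the real phase space.

*(c) Real analytic hyperbolic diffeomorphisms.* On a fine Markov partition of a mixing basic set of $T$, Rugh [21] and, in all dimensions, Fried [22] construct operators with $\operatorname{tr}L_u=|\det(1-DT^m)|^{-1}$ at the periodic point coded by $u$. This is (1) with
$$g=|\det DT|_{E^u}|^{-1},\qquad S=DT|_{E^s}\oplus\big((DT|_{E^u})^{-1}\big)^{\mathsf T}.$$
Their operators act on Banach spaces and are nuclear of order zero. Thus $L_a=\sum_jt_{a,j}f_{a,j}\otimes\ell_{a,j}$, with unit vectors $f_{a,j}$, unit functionals $\ell_{a,j}$ and $\sum_j t_{a,j}^{1/2}<\infty$. To pass to Hilbert spaces, replace $L_a$ by the matrix with entries $(t_{a,j}t_{b,l})^{1/2}\ell_{a,j}(f_{b,l})$ in row $(a,j)$ and column $(b,l)$, where $b^+=a^-$. These entries are absolutely summable, and the traces in (1) are unchanged.

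We call the weights in (a), the Perron–Frobenius weights in (b) and the weights in (c) *natural*. For them all the traces (1) are positive.

The hole is the cylinder of a word $w$ of length $n$. For small $z$ define
$$Z_w(z)=\exp\Big(-\sum_{m\ge1}\frac{z^m}{m}\sum_{u}\operatorname{tr}L_u\Big),\tag{2}$$
where $u$ runs over the closed words of length $m$ such that $w$ does not occur in $\bar u$. Without this restriction the series gives $Z(z)=\det(1-zL)$. Periodic orbits are always counted in the coding.

In cases (a) and (b), $Z_w$ is the Fredholm determinant of the open transfer operator, acting on functions that are respectively constant or holomorphic on each cylinder of length $n-1$. To see this, apply (1) to the graph whose edges are the words of length $n$ other than $w$. The zeros of $Z_w$ are thus the inverse eigenvalues of the open system. For natural weights, the logarithm of the smallest zero is the escape rate. In case (a), $Z_w$ and $Z$ are the functions $\zeta_{op}^{-1}$ and $\zeta_{cl}^{-1}$ of [5].

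An integer $1\le p<n$ is a *period* of $w$ if $w_{p+i}=w_i$ for $1\le i\le n-p$. We then call $n-p$ an *overlap*. The correlation polynomial becomes an operator,
$$\Phi_w(z)=1+\sum_{p\text{ a period of }w}z^pL_{w_1\dots w_p}.$$

## 3. The dynamical zeta function for a hole of finite size

The images of negative mass in [5] amount to inclusion–exclusion. Regard a closed word $u$ of length $m$ as a function on $\mathbb Z/m$, and let $O(u)\subset\mathbb Z/m$ be the set of positions at which $w$ starts. The restriction in (2) is imposed by the factor $\sum_{I\subset O(u)}(-1)^{|I|}$. The term $I=\emptyset$ gives $Z$.

A non-empty set $I$ cuts $u$ into *return words*, that is, non-empty closed words $v$ based at $w^-$ such that $vw$ begins with $w$. Conversely, if $v_1,\dots,v_j$ are return words, then $v_1\dots v_jw$ begins with $w$, by induction. Hence $w$ starts at every cut of a periodic concatenation of return words.

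A return word shorter than $w$ is a prefix of $w$ whose length is a period. The others are the words $wv'$, where $v'$ is any path from $w^+$ to $w^-$, including the empty path if $w$ is closed. If $\Pi$ is the projection onto $H_{w^-}$, their generating function is therefore
$$K_w(z)=\sum_{v\text{ a return word}}z^{|v|}L_v=\Phi_w(z)-1+z^n\,\Pi(1-zL)^{-1}L_w.\tag{3}$$

Consider a pair $(u,I)$ with $|u|=m$ and $|I|=j$, together with a distinguished element of $I$. These data are equivalent to a position in $\mathbb Z/m$ and a sequence of $j$ return words of total length $m$. Since the trace is cyclic,
$$\sum_m\frac{z^m}{m}\sum_{|u|=m,\ |I|=j}\operatorname{tr}L_u=\frac1j\operatorname{tr}K_w(z)^j .$$
All the sums converge absolutely for small $z$, because $|\operatorname{tr}L_u|\le C^{|u|}$. Summing over $j$ with the signs $(-1)^j$ gives
$$Z_w(z)=Z(z)\det(1+K_w(z)).\tag{4}$$
Every term of (3) is unchanged by right multiplication by $\Pi$. Since $\det(1+XY)=\det(1+YX)$, we may drop $\Pi$ inside the determinant. Multiplying the two determinants in (4) now proves the following.

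**Theorem 1.** *For every word $w$ of length $n$, the function $Z_w$ is entire and*
$$Z_w(z)=\det\big[(1-zL)\,\Phi_w(z)+z^nL_w\big].\tag{5}$$

By continuation, (4) holds wherever $Z(z)\ne0$. For a Markov chain, $K_w$ acts on a line and (4) reads
$$Z_w(z)=Z(z)\phi_w(z)+p_wz^nC(z).\tag{6}$$
Here $\phi_w$ is the scalar correlation polynomial, $p_w$ is the product of the transition probabilities along $w$, and $C$ is the cofactor $Z\cdot[(1-zL)^{-1}]_{w^-,w^+}$. This is equation (6) of [5], where the hole is written as a string of $n+1$ vertices.

As an example, take an interval map with constant weights $g_a$ and affine inverse branches of slopes $\beta_a$. Then $\operatorname{tr}L_u=\sum_{j\ge0}\prod_i g_{u_i}\beta_{u_i}^j$. So $Z_w$ is the product over $j\ge 0$ of the expressions (6) formed with the weights $g_a\beta_a^j$. For the doubling map and a word without periods,
$$Z_w(z)=\prod_{j\ge0}\Big[1-2^{-j}z+(2^{-j-1}z)^n\Big].$$
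For large $n$, the $j$th factor has one zero near $2^j$ and $n-1$ zeros near the circle $|z|=2^{j+1}$. Nonlinear maps have no such factorization, but we shall see that the rings survive.

## 4. Small hole asymptotics: the ring law

Given $h\in\mathbb R$ and $\chi_1,\dots,\chi_d>0$, list the numbers
$$\exp(h+\alpha_1\chi_1+\dots+\alpha_d\chi_d),\qquad\alpha\in\{0,1,2,\dots\}^d,$$
with multiplicity as $R_1<R_2\le R_3\le\dots$. If $d=0$, put $R_j=\infty$ for $j\ge2$. Let $N_w(r)$ be the number of zeros of $Z_w$ in $|z|<r$, with multiplicity. A sequence of holes $w$ with lengths $n\to\infty$ obeys the *ring law* with parameters $(h,\chi)$ if the following three statements hold.

- **(R1)** $Z_w\to Z$ locally uniformly in $|z|<R_1=e^h$.
- **(R2)** $N_w(r)=kn+O(1)$ for each fixed $r$ with $R_k<r<R_{k+1}$.
- **(R3)** For every continuous $\varphi$ of compact support,
$$\frac1n\sum_{Z_w(z)=0}\varphi(z)\longrightarrow\sum_{j:\,R_j<\infty}\ \int_0^{2\pi}\varphi(R_je^{it})\,\frac{dt}{2\pi}.$$

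Call $w$ *simple* if there is only one shortest path from $w^+$ to $w^-$. Closed words are simple, the shortest path being empty. All words are simple for maps with full branches, and also when each ordered pair of vertices is joined by exactly one edge. We measure a set of words by the union of their cylinders.

**Theorem 2.** *Let $\nu$ be the invariant Gibbs measure of a Hölder potential on $\Sigma$. Put $h=-\int\log|g|\,d\nu$, and let $-\chi_1,\dots,-\chi_d$ be the Lyapunov exponents of $S$ for $\nu$. For every $\delta>0$ there are sets $W_n$ of words of length $n$, with $\nu(W_n)\ge1-\delta$, such that every sequence of simple words $w\in W_n$ with $n\to\infty$ obeys the ring law. For natural weights, the part of the law concerning the disc $|z|<R_2$ holds without simplicity.*

In particular, simplicity is never needed for Markov chains. For interval maps we can treat individual points.

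**Theorem 3.** *In case (b) with $d=1$, let $x=x_1x_2\dots$ be any non-periodic itinerary for which the limits*
$$h=-\lim_{m\to\infty}\frac1m\log|G_m(x)|,\qquad\chi=-\lim_{m\to\infty}\frac1m\log|S_m(x)|$$
*exist. Then the simple words among $w=x_1\dots x_n$ obey the ring law as $n\to\infty$.*

By Birkhoff's theorem, this covers almost every point of every non-atomic ergodic measure, including measures of zero entropy.

Suppose that the weights are natural and that $\nu$ is the stationary Markov measure, the absolutely continuous invariant measure or the SRB measure of an attractor. Then $h$ is the metric entropy, and the $\chi_i$ are the moduli of the Lyapunov exponents of the map. Since $n\sim|\log\epsilon|/h$ for a typical hole of measure $\epsilon$, (R2) is a Weyl law that is logarithmic in the size of the hole.

Two further consequences are immediate. First, order the zeros $z_j(w)$ of $Z_w$ and $z_j$ of $Z$ by modulus, with $|z_j|=\infty$ if $Z$ has fewer than $j$ zeros. Hurwitz's theorem, (R1) and (R2) with $k=1$ give
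$$|z_j(w)|\longrightarrow\min\{|z_j|,\,e^h\}\qquad\text{for each fixed }j.\tag{7}$$
So if the second eigenvalue of the closed system has modulus below $e^{-h}$, the spectral gap is discontinuous at hole size zero.

Second, the rings determine $h$ and all the $\chi_i$. Order the $\chi_i$ increasingly. We have $R_1=e^h$. After deleting, with multiplicity, the radii that involve only $\chi_1,\dots,\chi_i$, the smallest remaining radius is $e^{h+\chi_{i+1}}$.

Both theorems rest on one criterion. Call $k\ge1$ a *gap* if $R_k<R_{k+1}$, and put $\Omega_k=\{R_k<|z|<R_{k+1}\}$.

**Lemma 4.** *Assume (R1). Assume also that for each gap $k$ there are constants $c_w\neq0$ such that the functions $Q_w=Z_w/(c_wz^{kn})$ are locally uniformly bounded on $\Omega_k$, and no subsequence of them tends to zero identically. Then the ring law holds. If the second assumption is made only for $k=1$, the law holds in $|z|<R_2$.*

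*Proof.* It suffices to find, within any subsequence, a further subsequence on which (R2) and (R3) hold. By Montel's theorem we may thus assume that $Q_w\to Q\not\equiv0$ on each $\Omega_k$. We include $k=0$, with $\Omega_0=\{|z|<R_1\}$ and $Q_w=Z_w$.

On a circle $|z|=r$ in $\Omega_k$ that avoids the zeros of $Q$, we have $Z_w'/Z_w=kn/z+O(1)$. By the residue theorem,
$$\sum_{Z_w(z)=0,\ |z|<r}z^l=kn\,\delta_{l0}+O(1)\qquad\text{for each }l\ge0.\tag{8}$$
These radii are dense and $N_w$ is monotone, so the case $l=0$ gives (R2).

It follows that any vague limit of the counting measures in (R3) is carried by the circles $|z|=R_j$, each with mass equal to its multiplicity. Now subtract (8) for the annuli on the two sides of one circle. The part of the limit measure on that circle integrates $z^l$ to zero for all $l\ge1$. It is therefore uniform. ∎

## 5. Typical holes in any dimension

We now prove Theorem 2. Write $s_j$ for singular values, $\Lambda^j$ for exterior powers and $\|\cdot\|_1$ for the trace norm. For trace class $X$ we use the standard facts [23]
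$$\det(1+X)=\sum_{j\ge0}\operatorname{tr}\Lambda^jX,\qquad\|\Lambda^jX\|=s_1(X)\cdots s_j(X),\qquad\|\Lambda^jX\|_1\le\frac{\|X\|_1^j}{j!}.$$
The Gibbs measure is ergodic. There are $C$ and $\vartheta<1$ such that [24], whenever $uv$ is a word,
$$C^{-1}\le\frac{\nu[uv]}{\nu[u]\,\nu[v]}\le C,\qquad\nu[u]\le C\vartheta^{|u|}.\tag{9}$$

The radii arise as growth rates of singular values.

**Lemma 5.** *For $\nu$-almost every $x$ and every $j$,*
$$\lim_{m\to\infty}\frac1m\log s_j(L_{x_1\dots x_m})=\lim_{m\to\infty}\frac1m\log s_j(L_{x_{-m+1}\dots x_0})=-\log R_j.\tag{10}$$

*Proof.* Apply Kingman's theorem to the exterior powers. Both limits exist and equal the same constant $\lambda_j\in[-\infty,\infty)$. The $\lambda_j$ are the Lyapunov exponents, with multiplicity, of the compact cocycle $x\mapsto L_{x_1}$ [25].

First replace $\nu$ by the measure on a periodic orbit $\bar u$, with $|u|=m$. Applying (1) to all powers of $u$ gives
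$$\det(1-tL_u)=\prod_\alpha\big(1-t\,G_m(\bar u)\,\beta_1^{\alpha_1}\cdots\beta_d^{\alpha_d}\big),$$
where the $\beta_i$ are the eigenvalues of $S_m(\bar u)$. So $\lambda_j=-\log R_j$ holds for periodic measures, each with its own $h$ and $\chi$.

We now use the theorem of Backes and Dragičević [17, Theorem 2.5]. For a Hölder cocycle of compact operators over a subshift of finite type, it states the following. If the first $J$ Lyapunov exponents of an ergodic measure are finite, they are the limits of the first $J$ exponents along one sequence of periodic orbits.

Fix $j$ and $\kappa>0$, and apply this theorem to
$$\Theta^2g(x)\ \oplus\ \Theta S(x)\ \oplus\ L_{x_1}\ \oplus\ e^{-\kappa}\,1_{\mathbb C^j}.$$
Take the constant $\Theta$ large. For every ergodic measure, the first $1+d+j$ exponents are then, in order, that of $\Theta^2g$, those of $\Theta S$, and $\max(\lambda_i,-\kappa)$ for $i\le j$. Each $R_i$ depends continuously on $(h,\chi)$. Passing to the limit along the periodic orbits gives $\max(\lambda_j,-\kappa)=\max(-\log R_j,-\kappa)$ for $\nu$. Let $\kappa\to\infty$. ∎

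Next we show that closing up a typical word causes no cancellation in the trace. Fix a gap $k$ and write $A_u=\Lambda^kL_u$. By (10) and the full support of $\nu$, no $A_u$ is zero.

**Lemma 6.** *For each fixed non-empty word $v$,*
$$\lim_{\eta\to0}\ \limsup_{m\to\infty}\ \nu\big\{u:\ |u|=m,\ uv\text{ is closed},\ |\operatorname{tr}A_{uv}|\le\eta\|A_u\|\big\}=0.$$

*Proof.* Let $e(u)$ and $f(u)$ be leading right and left unit singular vectors of $A_u$. In operator norm,
$$\frac{A_u}{\|A_u\|}=\langle\,\cdot\,,e(u)\rangle f(u)+O(\rho(u)),\qquad\rho(u)=\frac{s_2(A_u)}{s_1(A_u)}=\frac{s_{k+1}(L_u)}{s_k(L_u)}.\tag{11}$$
By (10), $\rho$ decays exponentially along almost every forward and backward itinerary.

If $a$ is an edge following $u$ and $\xi$ is a unit vector orthogonal to $e(u)$, then
$$\|A_{ua}\|\,|\langle\xi,e(ua)\rangle|\le\|A_{ua}\xi\|\le\|A_a\|\,s_2(A_u).$$
Hence, by (10), $e(x_1\dots x_m)$ almost surely converges exponentially fast, up to phases, to a unit vector $e_\infty(x)$. Taking adjoints shows that $f(x_{-m+1}\dots x_0)$ converges in the same way to some $f_\infty(x)$.

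Let $l=|v|$. On the cylinder $[v]=\{x_1\dots x_l=v\}$ define
$$\tau(x)=|\langle A_vf_\infty(x),\,e_\infty(\sigma^lx)\rangle|.$$
We claim that $\tau>0$ almost everywhere on $[v]$. Where $\tau=0$, apply (11) to the $m$ letters on each side of $v$ and use the exponential convergence. This gives
$$\limsup_{m\to\infty}\frac1{2m}\log\|A_{x_{-m+1}\dots x_{l+m}}\|<-\log(R_1\cdots R_k).$$
By stationarity and (10), the sequence on the left converges in probability to the right-hand side. This proves the claim.

Now split $u=u'u''$ with $|u'|=\lfloor m/2\rfloor$. Up to phases, $e(u)-e(u')$ and $f(u)-f(u'')$ tend to zero in probability, and so does $\rho(u)$. Since $A_v$ is trace class, (11) gives
$$\frac{|\operatorname{tr}(A_vA_u)|}{\|A_u\|}=|\langle A_vf(u''),e(u')\rangle|+o(1)$$
in probability. If $uv$ is closed, then $u''vu'$ is a word, and (9) gives $\nu[u'u'']\le C_v\,\nu[u''vu']$. The map $u\mapsto u''vu'$ is injective. So the upper limit in the lemma is at most $C_v\,\nu\{x\in[v]:\tau(x)\le2\eta\}$, which tends to zero with $\eta$. ∎

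We can now choose the sets $W_n$. A word of length $n$ with overlap $b$ is determined by its first $n-b$ letters. By (9), such words have total measure $O(\vartheta^b)$, uniformly in $n$. Fix $b_0\ge1$ so that the words with an overlap of at least $b_0$ have measure at most $\delta/2$, and discard them.

For a remaining word $w$ with $n>b_0$, let $u$ be its prefix of length $m=n-b_0$. Every return word begins with $u$ and is longer than $u$. Thus
$$K_w(z)=z^mM(z)L_u,\qquad M(z)=\sum_{v:\ uv\text{ a return word}}z^{|v|}L_v.\tag{12}$$
As in (3), $M$ continues holomorphically, in trace norm, to the connected open set $U=\{z:Z(z)\ne0\}$, which contains $0$. It depends only on the first and last $b_0$ letters of $w$, so only finitely many functions $M$ occur. Choose a shortest return word $uv$. The non-empty word $v$ also ranges over a finite set.

By Egorov's theorem there is a set of measure at least $1-\delta/4$ on which, for each $j$, the forward limit in (10) is uniform. Discard the words whose cylinders miss this set.

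Finally, for each gap $k$, Lemma 6 provides $\eta_k>0$ and $n_k$ such that, for $n\ge n_k$, the inequality
$$|\operatorname{tr}\Lambda^kL_{uv}|>\eta_k\|\Lambda^kL_u\|\tag{13}$$
fails on a set of words of measure at most $2^{-k-2}\delta$. Discard these words when $n\ge n_k$. The set $W_n$ of the words that are left has measure at least $1-\delta$.

It remains to check the hypotheses of Lemma 4 along a sequence $w\in W_n$. By (4) and (12),
$$Z_w(z)=Z(z)\sum_{j\ge0}z^{jm}\operatorname{tr}\big(\Lambda^jM(z)\,\Lambda^jL_u\big).$$
Let $k$ be a gap or zero, and take a circle $|z|=r$ in $\Omega_k\cap U$. There is $c>0$ such that, for large $n$,
$$r^ms_i(L_u)\ge e^{cm}\quad(i\le k),\qquad r^ms_i(L_u)\le e^{-cm}\quad(i>k).$$
On this circle, the term of index $j\ne k$ in the sum is therefore at most $e^{-cm}r^{km}\|\Lambda^kL_u\|\,\|M(z)\|_1^j/j!$ in modulus. Summing over $j$ gives
$$\frac{Z_w(z)}{z^{km}\|\Lambda^kL_u\|}=P_w(z)+O(e^{-cm}),\qquad P_w(z)=Z(z)\,\frac{\operatorname{tr}(\Lambda^kM(z)\,\Lambda^kL_u)}{\|\Lambda^kL_u\|}.\tag{14}$$

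For $k=0$ we have $P_w=Z$, and the maximum principle gives (R1). For a gap $k$, the $P_w$ are locally uniformly bounded on $U$. By the maximum principle between two such circles, the left-hand side of (14) is locally uniformly bounded on $\Omega_k$. Replacing $z^{km}$ by $z^{kn}$ changes it only by a fixed power of $z$.

If $w$ is simple, its shortest return word is unique. It is the prefix given by the least period if $w$ has one, and otherwise it is $w$ followed by the shortest path back. Hence $M(z)=z^{|v|}(L_v+O(z))$. The Taylor coefficient of $P_w$ of order $k|v|$ at zero is then $\operatorname{tr}\Lambda^kL_{uv}/\|\Lambda^kL_u\|$, whose modulus exceeds $\eta_k$ by (13). So no limit of the $P_w$ vanishes identically on $U$, nor therefore on the circle $|z|=r$. Lemma 4 applies.

For natural weights and $k=1$ we do not need uniqueness. The coefficient of order $|v|$ is a sum of positive terms, one for each shortest return word, and one of them exceeds $\eta_1$. This completes the proof of Theorem 2. ∎

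## 6. Interval maps: holes around a given point

We turn to Theorem 3. Long overlaps can no longer be discarded, and we must show that they do not cancel a ring.

Write $[p]=x_1\dots x_p$, $y_p=\pi\sigma^px$ and $D=D_{x_1^-}$, and abbreviate $G_p(x),S_p(x)$ to $G_p,S_p$. Then
$$\psi_{[p]}(y_p)=y_0,\qquad G_p=g_{[p]}(y_p),\qquad S_p=\psi_{[p]}'(y_p),\qquad |G_pS_p^j|^{-1/p}\to R_{j+1}.$$
Exponential contraction gives the usual distortion bounds. Uniformly in the word $u$ and in $y,y'\in D_{u^+}$,
$$|g_u(y)|\asymp|g_u(y')|,\qquad|\psi_u'(y)|\asymp|\psi_u'(y')|,\qquad|\psi_u(y)-\psi_u(y')|\le C|\psi_u'(y)|.\tag{15}$$
Let $p_n$ be the least period of $w=[n]$, or $n$ if there is none. Since $x$ is not periodic, $p_n\to\infty$.

Let $\mathcal B_n$ consist of the overlaps of $[n]$ together with $n$. For $b\in\mathcal B_n\cup\{0\}$ put
$$\Gamma_{n,b}=\frac{g_{[n-b]}}{G_n},\qquad\Xi_{n,b}=\frac{\psi_{[n-b]}-y_0}{S_n},$$
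where the empty word has weight $1$ and acts as the identity, and $G_0=S_0=1$. For these $b$ we have $[n]=[n-b][b]$. So (15) gives
$$|\Gamma_{n,b}|\asymp|G_b|^{-1},\qquad|\Xi_{n,b}'|\asymp|S_b|^{-1},\qquad|\Xi_{n,b}|\le C|S_b|^{-1}.\tag{16}$$
For $b\ge1$ these are functions on $D$, and at $y_0$ a better bound holds:
$$|\Xi_{n,b}(y_0)|=\frac{|\psi_{[n]}(y_b)-\psi_{[n]}(y_n)|}{|S_n|}\le C.\tag{17}$$

*Reduction to a finite determinant.* Fix $k\ge0$ and let $z$ range over a compact subset of $\Omega_k\cap U$. Split $H_{w^-}$ into the span of the monomials $e_j=(y-y_0)^j$, $0\le j<k$, and the space $V$ of functions vanishing to order at least $k$ at $y_0$.

By (15), $\|L_{[p]}|_V\|\le C|G_pS_p^k|$. Factoring off the last letter gives the same bound in trace norm. By (3),
$$\|K_w(z)|_V\|_1\le C\sum_{p\ge p_n}|z|^p|G_pS_p^k|\longrightarrow0,\tag{18}$$
since $|z|<R_{k+1}$. For $k=0$, this proves (R1), by (4) and the maximum principle.

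Now let $k\ge1$. For $j<k$, equation (3) gives
$$F_{n,j}:=\frac{(1+K_w)e_j}{z^nG_nS_n^j}=\sum_{b\in\mathcal B_n}z^{-b}\,\Gamma_{n,b}\Xi_{n,b}^j+\Pi(1-zL)^{-1}\big(\Gamma_{n,0}\Xi_{n,0}^j\big).\tag{19}$$
The $b$th term has norm at most $C|z|^{-b}|G_bS_b^j|^{-1}$. This is summable because $|z|>R_k$, so the $F_{n,j}$ are bounded.

Write $(f)_i$ for the $i$th Taylor coefficient of $f$ at $y_0$. In $\det(1+K_w)$, extract the factor $z^nG_nS_n^j$ from the column of $e_j$. By (18), the operator that remains differs by $o(1)$ in trace norm from the operator that sends $e_j$ to $F_{n,j}$ and is the identity on $V$. The function $\det(1+X)$ is Lipschitz on sets bounded in trace norm [23]. Therefore
$$Q_w(z):=\frac{Z_w(z)}{G_n^kS_n^{k(k-1)/2}z^{kn}}=Z(z)\det\big((F_{n,j})_i\big)_{0\le i,j<k}+o(1).\tag{20}$$
By the maximum principle, the $Q_w$ are locally uniformly bounded on all of $\Omega_k$.

*The limit determinant.* Take any subsequence of simple prefixes. By (16), Montel's theorem and a diagonal argument, we can refine it so that:

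- the vertex $x_n^+$ is constant;
- the indicator functions of $\mathcal B_n$ converge pointwise to that of a set $\mathcal B$ of positive integers;
- $\Gamma_{n,b}\to\Gamma_b$ and $\Xi_{n,b}\to\Xi_b$ locally uniformly for each $b\in\mathcal B\cup\{0\}$.

The limits satisfy (16), and also (17) when $b\ge1$. By dominated convergence, $(F_{n,j})_i$ tends to
$$a_{ij}(z)=\sum_{b\in\mathcal B}z^{-b}(\Gamma_b\Xi_b^j)_i+\big(\Pi(1-zL)^{-1}(\Gamma_0\Xi_0^j)\big)_i.\tag{21}$$
The last term is meromorphic in the whole plane. For $l\le k$, put $\Delta_l=\det(a_{ij})_{0\le i,j<l}$, which is meromorphic for $|z|>R_l$. By (20), $Q_w\to Z\Delta_k$ on $\Omega_k\cap U$. By Lemma 4 and the identity theorem, it remains to show that $\Delta_k\not\equiv0$.

*Suppose that $\mathcal B$ is finite.* Then all the $a_{ij}$ are meromorphic in the plane. Near zero,
$$a_{ij}(z)=z^q\big((\Gamma\,\Xi^j)_i+O(z)\big),$$
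with $q$, $\Gamma$ and $\Xi$ independent of $i$ and $j$. If $\mathcal B\ne\emptyset$, take $b=\max\mathcal B$ and $(q,\Gamma,\Xi)=(-b,\Gamma_b,\Xi_b)$. If $\mathcal B=\emptyset$, let $v$ be the unique shortest path from $w^+$ to $w^-$, and take $q=|v|$, $\Gamma=g_v\cdot\Gamma_0\circ\psi_v$ and $\Xi=\Xi_0\circ\psi_v$.

Replacing $\Xi$ by $\Xi-\Xi(y_0)$ is a unipotent column operation, and it makes the matrix $((\Gamma\,\Xi^j)_i)$ triangular. Its determinant is therefore
$$\Gamma(y_0)^k\,\Xi'(y_0)^{k(k-1)/2},$$
which is non-zero by (16). So $\Delta_k\not\equiv0$.

*Suppose that $\mathcal B$ is infinite.* If $b<b'$ lie in $\mathcal B$, then $[b]$ is a suffix of $[b']$, so $b'-b$ is a period of $[b']$. Hence $b'-b\ge p_{b'}$, and the distances between consecutive elements of $\mathcal B$ tend to infinity.

By (16) and (17), the Taylor coefficients of $\Xi_b$ of positive order are $O(|S_b|^{-1})$, while its constant term is bounded. Expanding the products gives
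$$|(\Gamma_b\Xi_b^j)_i|\le C|G_b|^{-1}|S_b|^{-\min(i,j)},\qquad(\Gamma_b\Xi_b^j)_j=\Gamma_b(y_0)\,\Xi_b'(y_0)^j\,\big(1+O(|S_b|)\big).$$
By the first estimate, $a_{ij}$ is meromorphic for $|z|>R_{\min(i,j)+1}$. By the second, the series in $a_{jj}$ has $|z|=R_{j+1}$ as its exact circle of convergence.

Fabry's gap theorem [26] states that a power series whose exponents $b_1<b_2<\dots$ satisfy $b_l/l\to\infty$ is singular at every point of its circle of convergence. We apply it in the variable $1/z$. It shows that $a_{jj}$ has no meromorphic continuation across $|z|=R_{j+1}$. In particular, $\Delta_1=a_{00}\not\equiv0$.

Assume that $\Delta_l\not\equiv0$ for some $1\le l<k$, and expand
$$\Delta_{l+1}=a_{ll}\Delta_l+E.$$
Both $\Delta_l$ and $E$ involve only entries with $\min(i,j)<l$, so both are meromorphic for $|z|>R_l$. If $\Delta_{l+1}$ vanished identically, then $a_{ll}=-E/\Delta_l$ would continue meromorphically across $|z|=R_{l+1}$, which is impossible. By induction, $\Delta_k\not\equiv0$. This completes the proof of Theorem 3. ∎

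Neither non-periodicity nor simplicity can be dropped, as the affine product of Section 3 shows.

For the first, take three full branches with weights $1/3$ and slopes $1/3,-1/3,1/3$. Let $w$ be the first symbol repeated $n$ times. For odd $j$, with $t=3^{-j-1}z$, the $j$th factor is $(1-t)(1+t+\dots+t^{n-1})+t^n=1$. Every second ring is missing.

For the second, take a loop $a$ at vertex $1$, an edge $b$ from $1$ to $2$, and two edges $c,c'$ from $2$ to $1$ with equal weights and opposite slopes. The prefixes of $x=abcbc\dots$ that end in $b$ have no periods and are not simple. For odd $j$, the weights of $c$ and $c'$ cancel, so the cofactor in (6) vanishes. Again every second ring is missing.

## 7. Conclusions

Equation (5) makes the method of images exact for nonlinear analytic maps, and it determines the asymptotic distribution of all the resonances of a typical small hole. Inside the circle $|z|=e^h$ the hole is a small perturbation. Beyond that circle, the number of zeros grows like the logarithm of the inverse hole size, and their positions encode the entropy and the moduli of all the Lyapunov exponents. For an area-preserving analytic Anosov map of a surface, for example, Theorem 2 places $ln+O(1)$ zeros near the circle $|z|=e^{lh}$ for each integer $l\ge1$.

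For $d\ge2$ we have proved the ring law with probability arbitrarily close to one at each length. We have not shown that it holds along almost every nested sequence of holes. Holes that are not cylinders, and maps of finite smoothness, also lie outside our arguments.
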